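\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=30mm,bottom=30mm,left=28mm,right=28mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\dO}{d_{\mathcal O}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Periodic optimization for Axiom A flows]{A short proof of typical periodic optimization for Axiom A flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Huang, Lian, Ma, Xu and Zhang: on an Axiom A attractor of a flow, an open and dense set of observables in $\cC^{0,\alpha}$ or in $\cC^1$ have a unique weighted minimizing measure, carried by a periodic orbit. The proof uses no sub-action, no entropy and no rate of periodic approximation. It adapts a method that Du, Su and Thieullen introduced for Lagrangian systems, and it applies to $C^1$ flows.
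\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf Context and motivation.}
Ergodic optimization asks which invariant measures give an observable its smallest or largest average; see the survey \cite{Jen}. After the experiments of Hunt and Ott \cite{HO}, Yuan and Hunt \cite{YH} conjectured that for a hyperbolic system and a generic regular observable the answer is a periodic orbit. Contreras \cite{Con} proved this for expanding maps and Lipschitz observables, building on \cite{BQ,Mor,YH}. Huang, Lian, Ma, Xu and Zhang then settled the H\"older and $\cC^1$ cases for hyperbolic maps \cite{HLMXZ1} and for Axiom A attractors of flows \cite{HLMXZ2}. Bochi \cite{Boc} gave an exposition of their method for expanding maps. Further work includes \cite{MSV,ST} for flows and \cite{HHJL,HKL,HJXZ} for maps.

The proofs in \cite{HLMXZ1,HLMXZ2} have four main steps. A Ma\~n\'e--Conze--Guivarc'h--Bousch lemma \cite{Bou} supplies a sub-action with the same H\"older exponent as the observable. The entropy argument of Bressaud and Quas \cite{BQ} supplies periodic orbits that approach the minimizing set faster than any power of their period. These orbits are split repeatedly until their gap, the distance between different strands, dominates their deviation from that set. Finally, generic orbits are decomposed into excursions from the resulting periodic orbit. The purpose of this paper is to prove the theorem of \cite{HLMXZ2} without any of these steps.

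\medskip
\noindent{\bf Summary of the results.}
The full weighted statement is Theorem \ref{T:main}. With constant weight, and after a change of sign for maximizing measures, it gives the following.

\medskip
\noindent{\bf Theorem A.} {\it Let $\Lambda$ be an Axiom A attractor of a $C^1$ flow on a compact manifold $M$. In each of the spaces $\cC^{0,\alpha}(M)$, $0<\alpha\le1$, and $\cC^1(M)$, an open and dense set of observables have exactly one minimizing (respectively maximizing) measure on $\Lambda$, and it is carried by a periodic orbit.}

\medskip
\noindent{\bf Remarks on techniques of the proof.}
Suppose that the weight is $1$ and the minimal average of $u$ is $0$. For small $\eta>0$, take a periodic orbit $\cO$ on which the \emph{total} integral of $u+\eta$ is least. Any orbit segment of length $K$ can be viewed as a chord of $\cO$: join its ends to the nearest points of $\cO$. The chord cannot be cheaper than the arc it cuts off, up to the cost of the two jumps, since otherwise the closing lemma would produce a better periodic orbit. The cost of a jump does not depend on $K$. Integrating this inequality against an invariant measure $\mu$ gives
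\[
\int u\,d\mu\ \ge\ \int u\,d\mu_\cO-\frac{\rm const}{K}\int d(\cdot,\cO)^\alpha\,d\mu .
\]
So a perturbation of size $O(1/K)$ makes $\cO$ optimal.

The main idea comes from the proof of Ma\~n\'e's conjecture in the $C^2$ topology by Du, Su and Thieullen \cite{DST}. From that paper we take the selection of an orbit by its total action at a slightly shifted level, the comparison with paths of one long duration, and the gain of a factor $1/K$ by averaging. Their setting is that of Tonelli Lagrangians and twist maps, and we use none of their results. Three things are done differently here. The closing lemma takes the place of the variational structure, and no sub-action is needed. One integration against an invariant measure replaces their averaging of Lax--Oleinik evolutions. In continuous time they deform the selected orbit to correct the shift of level, whereas we absorb the shift, together with the weight, by the elementary estimate \eqref{E:weight}. The perturbation $\ve\,d(\cdot,\cO)^\alpha$ is the customary one \cite{Con,HLMXZ1}, and the origins of the auxiliary lemmas are indicated where they are stated.

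\medskip
\noindent{\bf Structure of this paper.}
Section \ref{S:setting} contains the definitions and the theorem. Section \ref{S:prop} states three elementary lemmas, and Section \ref{S:proof} derives the theorem from them. The lemmas are proved in Section \ref{S:tech}, directly from the definition of hyperbolicity. Section \ref{S:further} comments on the hypotheses.

\section{Main setting and results}\label{S:setting}

Throughout, $M$ is a compact smooth Riemannian manifold with distance $d$, and $\Phi=\{\phi_t\}_{t\in\R}$ is a $C^1$ flow on $M$ with generator $X$.

\begin{defn}\label{D:att}
We call $\Lambda\subset M$ an \emph{Axiom A attractor} of $\Phi$ when:
\begin{itemize}
\item[A1)] $\Lambda$ is nonempty, compact and invariant.
\item[A2)] For some $\epsilon_0>0$, $d(x,\Lambda)<\epsilon_0$ implies $d(\phi_tx,\Lambda)\to0$ as $t\to+\infty$.
\item[A3)] There are a continuous $D\phi_t$-invariant splitting $T_\Lambda M=E^s\oplus E^c\oplus E^u$ and constants $C_0,\lambda_0>0$ such that $D\phi_t|_{E^s}$ and $D\phi_{-t}|_{E^u}$ have norm at most $C_0e^{-\lambda_0t}$ for $t\ge0$.
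\item[A4)] $X$ does not vanish on $\Lambda$, and it spans $E^c$.
\end{itemize}
\end{defn}

Let $\cM$ be the set of invariant Borel probability measures on $\Lambda$. For continuous functions $u$ and $\psi>0$ on $M$, put
\[
\beta(u;\psi)=\min_{\mu\in\cM}\frac{\int u\,d\mu}{\int\psi\,d\mu},\qquad \psi_{\min}=\min_M\psi .
\]
A measure attaining $\beta(u;\psi)$ is \emph{$(u,\psi)$-minimizing}. For $0<\alpha\le1$, the space $\cC^{0,\alpha}(M)$ carries the norm $\|u\|_\alpha=\|u\|_0+\sup_{x\ne y}|u(x)-u(y)|/d(x,y)^\alpha$, where $\|u\|_0=\max|u|$. The space $\cC^1(M)$ carries the norm $\|u\|_0+\|Du\|_0$.

The following is \cite[Theorem 2.2]{HLMXZ2}, where the flow is assumed to be $C^2$.

\begin{thm}\label{T:main}
Let $\Lambda$ be an Axiom A attractor of $\Phi$.
\begin{itemize}
\item[I)] Let $0<\alpha\le1$ and let $\psi\in\cC^{0,\alpha}(M)$ be strictly positive. For all $u$ in an open and dense subset of $\cC^{0,\alpha}(M)$ there is exactly one $(u,\psi)$-minimizing measure, and it is supported on a periodic orbit.
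\item[II)] If $\psi\in\cC^{0,1}(M)$ is strictly positive, the same holds for all $u$ in an open and dense subset of $\cC^1(M)$.
\end{itemize}
\end{thm}

\section{Properties of Axiom A attractors}\label{S:prop}

From now on $\Lambda$ and $\alpha$ are fixed. By A4) and compactness, after rescaling time by a constant we may assume that there is $c_0>0$ with
\begin{equation}\label{E:speed}
d(x,\phi_sx)\ge c_0s\qquad(x\in\Lambda,\ 0\le s\le1).
\end{equation}
In particular all periods exceed $1$. We shall also use that the maps $\phi_t$ are uniformly Lipschitz for $t$ in a bounded interval.

\subsection{Anosov Closing Lemma}
For $t\in\R$ write $I_tf(x)=\int_0^tf(\phi_sx)\,ds$. A \emph{segment} is a pair $\cS=(x,t)\in\Lambda\times[0,\infty)$. Its \emph{length} is $|\cS|=t$, and its \emph{action} for $f$ is $\langle\cS,f\rangle=I_tf(x)$. A segment $\cO=(p,T)$ is \emph{periodic} if $T>0$ and $\phi_Tp=p$; here $T$ need not be the least period. We also write $\cO$ for the orbit of $p$, $\mu_\cO$ for the invariant probability measure on it, and $\dO=d(\cdot,\cO)$. The periodic segments of length at most a given number form a compact set.

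A \emph{cycle} $\cQ$ is a list of segments $(x_i,t_i)$, $i\in\mathbb Z/n\mathbb Z$, with all $t_i\ge1$. Its action and its \emph{error} are
\[
\langle\cQ,f\rangle=\sum_iI_{t_i}f(x_i),\qquad E(\cQ)=\sum_id(\phi_{t_i}x_i,x_{i+1})^\alpha .
\]
The first lemma is the classical closing lemma \cite{KH}, with the errors summed as in \cite{Bou,ST}. We apply it only to cycles of one or two segments.

\begin{lem}\label{L:closing}
There are $\delta,L>0$ with $L\delta\le1$ such that, for each cycle $\cQ$ with $E(\cQ)\le\delta$, some periodic segment $\cO$ satisfies
\[
|\langle\cO,f\rangle-\langle\cQ,f\rangle|\le L\|f\|_\alpha E(\cQ)\qquad\text{for all }f\in\cC^{0,\alpha}(M).
\]
In particular, taking $f=1$, the lengths of $\cO$ and $\cQ$ differ by at most $1$.
\end{lem}

\subsection{Bounds for the action}
The next two facts are familiar in Aubry--Mather theory and ergodic optimization; compare \cite{CLT,Bou}. Each follows from Lemma \ref{L:closing} by the pigeonhole principle.

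\begin{lem}\label{L:action}
Let $f\in\cC^{0,\alpha}(M)$ satisfy $\min_{\mu\in\cM}\int f\,d\mu=0$. Then:
\begin{itemize}
\item[(1)] there is $B>0$ such that $\langle\cS,f\rangle\ge-B$ for all segments $\cS$;
\item[(2)] periodic segments exist, and the infimum of $\langle\cO,f\rangle$ over them is $0$.
\end{itemize}
\end{lem}

\subsection{Smoothing the distance to a periodic orbit}
The last lemma is needed only for Part II). As in \cite{HLMXZ2}, the passage to $\cC^1$ is made by smoothing $\dO$.

\begin{lem}\label{L:smooth}
For each periodic segment $\cO$ there is $w\in\cC^\infty(M)$ with $0\le w\le\dO$, $\|Dw\|_0\le2$, and $\int w\,d\mu\ge\frac14\int\dO\,d\mu$ for all $\mu\in\cM$.
\end{lem}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

Fix a strictly positive $\psi\in\cC^{0,\alpha}(M)$.

\subsection{Proof of Part I) of Theorem \ref{T:main}}

\subsubsection{Locking property}
Openness will come from the following known observation; see \cite{YH,BZ} for maps.

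\begin{lem}\label{L:lock}
Let $v\in\cC^{0,\alpha}(M)$, $b\in\R$, $\ve>0$ and a periodic segment $\cO$ satisfy
\begin{equation}\label{E:lock}
\langle\cO,v-b\psi\rangle=0,\qquad \int(v-b\psi)\,d\mu\ge\ve\int\dO^\alpha\,d\mu\quad(\mu\in\cM).
\end{equation}
If $\|h\|_\alpha$ is small enough, then $\mu_\cO$ is the only $(v+h,\psi)$-minimizing measure.
\end{lem}

\begin{proof}
Put $b'=\langle\cO,h\rangle/\langle\cO,\psi\rangle$ and $h'=h-b'\psi$, so that $\|h'\|_\alpha\le(1+\|\psi\|_\alpha/\psi_{\min})\|h\|_\alpha$. The function $I_{|\cO|}h'$ vanishes on $\cO$, and its H\"older constant is at most $C_\cO\|h\|_\alpha$, with $C_\cO$ independent of $h$. Hence $|I_{|\cO|}h'|\le C_\cO\|h\|_\alpha\dO^\alpha$. Integrating, we get $|\int h'\,d\mu|\le\frac\ve2\int\dO^\alpha\,d\mu$ for all $\mu\in\cM$ once $\|h\|_\alpha$ is small. Therefore $\int\big(v+h-(b+b')\psi\big)\,d\mu$ is zero for $\mu=\mu_\cO$ and positive for every other $\mu\in\cM$.
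\end{proof}

\subsubsection{Good periodic orbits}\label{S:good}
Fix $u\in\cC^{0,\alpha}(M)$ and put $f=u-\beta(u;\psi)\psi$. Then $\min_\cM\int f\,d\mu=0$, so Lemma \ref{L:action} applies. In this subsection we assume that no periodic measure is minimizing, that is,
\begin{equation}\label{E:aper}
\langle\cO,f\rangle>0\quad\text{for all periodic segments }\cO .
\end{equation}
For $0<\eta\le1$ let
\[
f_\eta=f+\eta\psi,\qquad \sigma_\eta=\inf\{\langle\cO,f_\eta\rangle:\cO\text{ periodic}\}.
\]
By Lemma \ref{L:action}(2), $\sigma_\eta\to0$ as $\eta\to0$. Since $\langle\cO,f_\eta\rangle\ge\eta\psi_{\min}|\cO|$, the infimum is attained. Choose a periodic segment $\cO_\eta$ attaining it.

\begin{lem}\label{L:good}
\begin{itemize}
\item[(1)] There is $C>0$ such that, for all small $\eta$, every cycle $\cQ$ of one or two segments satisfies $\langle\cQ,f_\eta\rangle\ge\sigma_\eta-CE(\cQ)$.
\item[(2)] For each $K\ge1$ there are $\gamma,\eta_K>0$ such that $d(x,\phi_sx)\ge\gamma s$ whenever $\eta\le\eta_K$, $x\in\cO_\eta$ and $0\le s\le K+1$.
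\end{itemize}
\end{lem}

\begin{proof}
(1) Let $C=\max\{L(\|f\|_\alpha+\|\psi\|_\alpha),\,(2B+1)/\delta\}$, and let $\eta$ be so small that $\sigma_\eta\le1$. If $E(\cQ)\le\delta$, the claim follows from Lemma \ref{L:closing} and the definition of $\sigma_\eta$. Otherwise Lemma \ref{L:action}(1) gives $\langle\cQ,f_\eta\rangle\ge-2B\ge\sigma_\eta-CE(\cQ)$.

(2) By \eqref{E:aper} and compactness, there is $m\in(0,1]$ such that $\langle\cO,f\rangle\ge2m$ for all periodic segments with $|\cO|\le K+2$. Let $\eta$ be so small that $\sigma_\eta\le m$. Then $|\cO_\eta|>K+2$. Take $x\in\cO_\eta$ and $1\le s\le K+1$, and suppose that $E=d(x,\phi_sx)^\alpha\le\delta$. Each of the arcs $(x,s)$ and $(\phi_sx,|\cO_\eta|-s)$ is a cycle with error $E$. The first closes to a periodic segment of length at most $K+2$, so its action for $f_\eta$ is at least $2m-CE$. By (1), the action of the second is at least $\sigma_\eta-CE$. The two actions add up to $\sigma_\eta$, whence $E\ge m/C$.

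Thus $d(x,\phi_sx)^\alpha\ge\min\{\delta,m/C\}$ for $1\le s\le K+1$. The range $0\le s\le1$ is covered by \eqref{E:speed}.
\end{proof}

\subsubsection{Main Proposition}

\begin{prop}\label{P:main}
For each $u\in\cC^{0,\alpha}(M)$ and $\ve>0$ there are a periodic segment $\cO$ and $b\in\R$ such that
\[
\langle\cO,u-b\psi\rangle=0,\qquad\int(u-b\psi)\,d\mu\ge-\ve\int\dO^\alpha\,d\mu\quad(\mu\in\cM).
\]
\end{prop}

\begin{proof}
We keep the notation of Section \ref{S:good}. If \eqref{E:aper} fails for some $\cO$, take this $\cO$ and $b=\beta(u;\psi)$. Otherwise fix $K\ge\max\{1,4C/\ve\}$, let $\eta$ be small enough for both parts of Lemma \ref{L:good}, and put
\[
\cO=\cO_\eta,\qquad a=\frac{\sigma_\eta}{\langle\cO,\psi\rangle},\qquad g=f_\eta-a\psi .
\]
Then $g=u-b\psi$ with $b=\beta(u;\psi)-\eta+a$, and $0\le a\le\sigma_\eta/\psi_{\min}$. Since $\langle\cO,g\rangle=0$, there is a continuous function $W$ on $\cO$ with
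\[
W(\phi_tx)-W(x)=I_tg(x)\qquad(x\in\cO,\ t\in\R).
\]
Let $\pi:\Lambda\to\cO$ be a Borel map sending each point to a nearest point of $\cO$, for instance the first one along the segment $\cO$.

Given $z\in\Lambda$, set
\[
x=\pi(z),\qquad y=\pi(\phi_Kz),\qquad E=\dO^\alpha(z)+\dO^\alpha(\phi_Kz),
\]
and write $y=\phi_tx$ with $-1<t\le|\cO|-1$. The segments $(z,K)$ and $(y,|\cO|-t)$ form a cycle with error $E$ and action $I_Kf_\eta(z)+\sigma_\eta-I_tf_\eta(x)$. Lemma \ref{L:good}(1) therefore gives the chord inequality
\begin{equation}\label{E:chord}
I_tf_\eta(x)\le I_Kf_\eta(z)+CE .
\end{equation}

We claim that the weight satisfies an inequality in the opposite direction:
\begin{equation}\label{E:weight}
I_t\psi(x)\ge I_K\psi(z)-C_KE .
\end{equation}
Here $C_K$ denotes constants that may depend on $K$ but not on $\eta$ or $z$. Indeed, $|I_K\psi(x)-I_K\psi(z)|\le C_KE$, and this proves \eqref{E:weight} if $t\ge K$, because $\psi>0$. If $t<K$, apply Lemma \ref{L:good}(2) at the point $y$ with $s=K-t$:
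\[
\gamma(K-t)\le d(y,\phi_Kx)\le d(y,\phi_Kz)+d(\phi_Kz,\phi_Kx)\le C_KE .
\]
Hence $I_K\psi(x)-I_t\psi(x)\le\|\psi\|_0(K-t)\le C_KE$, and \eqref{E:weight} follows again.

Now take $\eta$ so small that $aC_K\le C$. Subtracting $a$ times \eqref{E:weight} from \eqref{E:chord}, we obtain, for all $z\in\Lambda$,
\[
W(\pi(\phi_Kz))-W(\pi(z))\le I_Kg(z)+2C\big(\dO^\alpha(z)+\dO^\alpha(\phi_Kz)\big).
\]
Integrate with respect to $\mu\in\cM$. The left side contributes $0$, since $W\circ\pi$ is bounded and Borel. So $0\le K\int g\,d\mu+4C\int\dO^\alpha\,d\mu$, and $4C/K\le\ve$.
\end{proof}

\begin{proof}[Proof of Part I)]
Let $\mathfrak P$ be the interior of the set of observables that have a unique minimizing measure, supported on a periodic orbit. Given $u$ and $\ve>0$, take $\cO$ and $b$ from Proposition \ref{P:main}. Then $v=u+2\ve\dO^\alpha$ satisfies \eqref{E:lock}, so $v\in\mathfrak P$ by Lemma \ref{L:lock}. Since $\|v-u\|_\alpha\le2\ve(1+(\diam M)^\alpha)$, the open set $\mathfrak P$ is dense.
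\end{proof}

\subsection{Proof of Part II) of Theorem \ref{T:main}}
Take $\alpha=1$. Given $u\in\cC^1(M)$ and $\ve>0$, take $\cO$ and $b$ from Proposition \ref{P:main}, and $w$ from Lemma \ref{L:smooth}. Then $v=u+8\ve w$ satisfies \eqref{E:lock}, and its $\cC^1$ distance from $u$ is at most $8\ve(2+\diam M)$. As $\cC^1(M)$ embeds continuously in $\cC^{0,1}(M)$, Lemma \ref{L:lock} shows that $\mu_\cO$ is the only minimizing measure throughout a $\cC^1$ neighborhood of $v$. The union of these neighborhoods is open and dense. \qed

\section{Proofs of Technical Lemmas}\label{S:tech}

\subsection{Proof of Lemma \ref{L:closing}}
We use the standard contraction argument. In this proof $C$ denotes constants depending only on the flow and on $\alpha$.

Fix $0<\lambda<\lambda_0$. On $N=E^s\oplus E^u$ use the continuous norm
\[
\|\xi\|=\max\Big\{\int_0^\infty e^{\lambda t}|D\phi_t\xi^s|\,dt,\ \int_0^\infty e^{\lambda t}|D\phi_{-t}\xi^u|\,dt\Big\}.
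\]
In this norm $D\phi_t|_{E^s}$ and $D\phi_{-t}|_{E^u}$ are bounded by $e^{-\lambda t}$ for $t\ge0$. By A4), the inverse function theorem and compactness, the maps $(\xi,s)\mapsto\phi_s(\exp_x\xi)$, defined near $0\in N_x\times\R$, are $C^1$ charts of uniform size around the points $x\in\Lambda$. They depend continuously on $x$.

Let $x,x'\in\Lambda$, $t\in[1,2]$ and $\xi\in N_x$. If $e=d(\phi_tx,x')$ and $\|\xi\|$ are small, we can thus define $P(\xi)\in N_{x'}$ and $s(\xi)\in\R$ by
\begin{equation}\label{E:poincare}
\phi_t(\exp_x\xi)=\phi_{s(\xi)}(\exp_{x'}P(\xi)),\qquad\|P(\xi)\|+|s(\xi)|\le C(e+\|\xi\|).
\end{equation}
The derivative $DP(\xi)$ is continuous in $(x,x',t,\xi)$, and it equals $D\phi_t|_{N_x}$ when $e=0$ and $\xi=0$. Write $P=A+R$, where $A=A^s\oplus A^u$ is the block diagonal part of $DP(0)$. Fix $e^{-\lambda}<\theta_0<\theta<1$. By compactness there is $r>0$ such that, whenever $e\le r$, we have $\|A^s\|\le\theta_0$ and $\|(A^u)^{-1}\|\le\theta_0$, and $R$ is $(\theta-\theta_0)$-Lipschitz on the ball $\|\xi\|\le r$.

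Let $\cQ=(x_i,t_i)_{i\in\mathbb Z/n\mathbb Z}$ be a cycle with $E(\cQ)\le\delta$. Subdividing its segments changes neither its action nor its error, so we may assume that all $t_i\in[1,2]$. Let $e_i$, $s_i(\cdot)$ and $P_i=A_i+R_i$ be associated with $(x_i,x_{i+1},t_i)$. For sequences $\xi=(\xi_i)$ with $\xi_i\in N_{x_i}$ and $\|\xi_i\|\le r$, define
\[
\Gamma(\xi)_i=\Big(A^s_{i-1}\xi^s_{i-1}+R^s_{i-1}(\xi_{i-1}),\ (A_i^u)^{-1}\big(\xi^u_{i+1}-R^u_i(\xi_i)\big)\Big)\in E^s_{x_i}\oplus E^u_{x_i}.
\]
Then $\Gamma(\xi)=\xi$ if and only if $\xi_{i+1}=P_i(\xi_i)$ for all $i$. Moreover
\[
\|\Gamma(\xi)_i-\Gamma(\xi')_i\|\le\theta\max_{|j|\le1}\|\xi_{i+j}-\xi'_{i+j}\|,\qquad\|\Gamma(0)_i\|\le C\max\{e_{i-1},e_i\}.
\]
For small $\delta$, $\Gamma$ is therefore a contraction of its domain in the supremum norm, with fixed point $\xi=\lim_k\Gamma^k(0)$. By induction,
\[
\|\Gamma^{k+1}(0)_i-\Gamma^k(0)_i\|\le\theta^k\max_{|j|\le k}\|\Gamma(0)_{i+j}\|.
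\]
Since $t\mapsto t^\alpha$ is subadditive, it follows that
\begin{equation}\label{E:sum}
\sum_i\|\xi_i\|^\alpha\le\sum_{k\ge0}(2k+1)\theta^{k\alpha}\sum_i\|\Gamma(0)_i\|^\alpha\le CE(\cQ).
\end{equation}

Put $p_i=\exp_{x_i}\xi_i$ and $t_i'=t_i-s_i(\xi_i)$. By \eqref{E:poincare}, $\phi_{t_i'}p_i=p_{i+1}$. For small $\delta$, all $t_i'$ are positive and $d(p_0,\Lambda)<\epsilon_0$. Thus $p_0$ is periodic with period $T=\sum_it_i'$, and A2) forces $p_0\in\Lambda$. Finally,
\[
|I_{t_i'}f(p_i)-I_{t_i}f(x_i)|\le C\|f\|_\alpha\big(|t_i'-t_i|+\|\xi_i\|^\alpha\big)\le C\|f\|_\alpha\big(e_i^\alpha+\|\xi_i\|^\alpha\big).
\]
Summing over $i$ and using \eqref{E:sum} gives the required estimate for $\cO=(p_0,T)$. Decreasing $\delta$ ensures $L\delta\le1$. \qed

\subsection{Proof of Lemma \ref{L:action}}
By hypothesis, every periodic segment has nonnegative action.

(1) Cover $\Lambda$ by $N$ sets of diameter at most $\delta^{1/\alpha}$, and put $q=\|f\|_\alpha+1$ and $B=Nq$. Suppose that $I_tf(x)<-B$ for some $x\in\Lambda$ and $t>0$. Let $0=t_0<\dots<t_N$ be the first times at which $s\mapsto I_sf(x)$ takes the values $0,-q,\dots,-Nq$. Two of the points $\phi_{t_j}x$ lie in the same set of the cover. The segment between them has action at most $-q$, hence length at least $1$, so it is a cycle with error at most $\delta$. Lemma \ref{L:closing} gives a periodic segment with action at most $-q+\|f\|_\alpha<0$, a contradiction.

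(2) Suppose that, for some $m>0$, all periodic segments have action at least $2m$. By Lemma \ref{L:closing}, there is $r>0$ such that each segment of length at least $1$ whose endpoints are within distance $r$ has action at least $m$. Cover $\Lambda$ by $N'$ sets of diameter at most $r$, and let $n\in\mathbb N$. Since $\int I_nf\,d\mu=0$ for some $\mu\in\cM$, there is $x\in\Lambda$ with $I_nf(x)\le0$. One set of the cover contains $\phi_jx$ for at least $n/N'$ integers $j\in[0,n)$. Cut the segment $(x,n)$ at these times, and apply (1) to the first and last pieces. This gives
\[
0\ge I_nf(x)\ge(n/N'-1)m-2B,
\]
which is false for large $n$. \qed

\subsection{Proof of Lemma \ref{L:smooth}}
The orbit $\cO$ is a compact invariant $C^1$ curve tangent to $E^c$. Hence, for each fixed $t$, uniformly in $x\in\cO$ and as $\xi\to0$ in $T_xM$,
\[
\dO(\phi_t(\exp_x\xi))=\dist(D\phi_t\xi,E^c)+o(|\xi|).
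\]
The quantity $\dist(\xi,E^c)$ is uniformly comparable to $|\xi^s|+|\xi^u|$. So by A3) there is $\tau>0$ such that
\[
\dist(D\phi_\tau\xi,E^c)+\dist(D\phi_{-\tau}\xi,E^c)\ge5\dist(\xi,E^c)\qquad(\xi\in T_\Lambda M).
\]
A point $z$ near $\cO$ can be written as $\exp_x\xi$ with $x\in\cO$ and $|\xi|=\dO(z)$. Consequently there is $r>0$ such that
\[
4\dO(z)\le\dO(\phi_\tau z)+\dO(\phi_{-\tau}z)\qquad\text{whenever }\dO(z)\le r .
\]
For $\mu\in\cM$, integration gives $4\int_{\{\dO\le r\}}\dO\,d\mu\le2\int\dO\,d\mu$, and so
\begin{equation}\label{E:far}
\int_{\{\dO>r\}}\dO\,d\mu\ge\frac12\int\dO\,d\mu .
\end{equation}

Every $1$-Lipschitz function on $M$ is a uniform limit of smooth $2$-Lipschitz functions \cite{GW}. Choose a smooth $\rho$ with $|\rho-\dO|\le r/8$ and $\|D\rho\|_0\le2$. Choose a smooth $\chi:\R\to\R$ with $0\le\chi'\le1$, $\chi=0$ on $(-\infty,r/8]$ and $\chi'=1$ on $[r/4,\infty)$. Then $w=\chi\circ\rho$ satisfies $0\le w\le\dO$ and $\|Dw\|_0\le2$. On $\{\dO>r\}$ we have $w\ge\dO-3r/8\ge\dO/2$, and \eqref{E:far} completes the proof. \qed

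\section{Further discussions on the hypotheses}\label{S:further}

Condition A2) was used only once, to place the periodic point $p_0$ of Lemma \ref{L:closing} in $\Lambda$. By \eqref{E:sum}, the whole orbit of $p_0$ lies in any prescribed neighborhood of $\Lambda$ when $\delta$ is small. Hence Theorem \ref{T:main} remains true if A2) is replaced by the assumption that $\Lambda$ is the maximal invariant set in one of its neighborhoods. No transitivity is needed in either case.

The argument does not prove density in spaces of observables smoother than $\cC^1$. The higher derivatives of the function $w$ in Lemma \ref{L:smooth} depend on the radius $r$, hence on $\cO$, and we have no bound for them in terms of $\ve$.

\end{document}
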